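\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\thispagestyle{empty} \setcounter{page}{0}

\begin{center}
{\Large Wormhole constraints on scalar couplings and inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\centerline{ABSTRACT}
\begin{quote}
\vspace{.5cm}

We construct the wormholes behind the imaginary distance bound for
scalar fields with an arbitrary analytic potential, and we bound
their action. Assuming that enhanced wormholes must be removed, and
that the potential is what removes them, we obtain one inequality
between the potential and the UV cutoff $\Lambda$. It contains the
scalar weak gravity bounds $\Lambda^2\lesssim\lambda_kM_p^{k-2}$ and,
for $n$ fields, $\Lambda^2\lesssim\lambda_4M_p^2/n$, which had been
conjectured separately. For $H\ll\Lambda$ it limits the range of the
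inflaton to
$\Delta\phi\leq(\pi^2\sqrt6/8+o(1))\,pM_p/\ln(\Lambda/H)$, where $p$
is the valence of the potential in a complex strip of Planckian
width. Slow roll is not needed, and the coefficient is the best that
the inequality allows. Independently of wormholes, we show that the
quartic conjecture, imposed at every field value and in every
direction, sharply bounds the diameter of a curved trajectory with
any number of fields.

\end{quote}
\baselineskip18pt

\newpage

Quantum gravity is expected to exclude many effective field theories
which look healthy at low energies \cite{Vafa}. The best known
criterion is the weak gravity conjecture \cite{AMNV}, according to
which a small gauge coupling forces a low UV cutoff. Scalar fields
need carry no gauge charge, and it is much less clear what the
criterion for their potential should be.

Huang \cite{Huang1} compared the scalar and gravitational terms in
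the $\beta$ functions and conjectured that a coupling
$\lambda_k\phi^k$ with $k=3,4,6$ requires
$\Lambda^2\lesssim\lambda_kM_p^{k-2}$. A further factor $1/n$ for $n$
quartic fields was conjectured in \cite{Huang2}. Other scalar weak
gravity conjectures compare forces or scattering amplitudes
\cite{Palti,GI,BBL}. The authors of \cite{NT} derived bounds on
potentials from gravitational positivity and an assumption on the
Regge behavior. For the quartic theory they limit $\Lambda$ by the
mass rather than by the coupling, and they find no restriction on the
Starobinsky model.

The main application is to inflation. It was argued in \cite{Huang1}
that $H\leq\Lambda$ confines the inflaton to $\phi\lesssim M_p$ in
several polynomial models, while $n$ inflatons allow about $\sqrt n$
e-folds. The case of a general potential was left open there. More
examples were treated in \cite{GI,BBL}. The distance conjecture
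\cite{OV} applies to general slowly varying potentials, but its bound
$\Delta\phi\lesssim M_p\ln(M_p/H)$ \cite{SV,HVWW,AAB} is
super-Planckian and becomes weaker as $H$ is lowered.

Our starting point is the imaginary distance bound of Maldacena,
Maloney and McPeak \cite{MMM} and of Di Ubaldo, Iliesiu, Lin and Yan
\cite{DILY}. They observed that the Giddings--Strominger wormholes
\cite{GS} become exponentially enhanced when a massless scalar is
continued to an imaginary part larger than
\begin{equation}
\tau_c=\frac{\pi\sqrt6}{4}M_p\simeq1.924\,M_p ,
\end{equation}
where $M_p$ is the reduced Planck mass. They concluded that some
effect must invalidate the massless theory by that point. For axions
this gives a sharp weak gravity bound; see also \cite{ERRT,LS}, and
\cite{KR} for a Gauss--Bonnet coupling. It was asked in \cite{DILY}
which potentials of a noncompact scalar are compatible with this
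reasoning, and whether real field excursions are restricted as a
result.

In this paper we connect these two questions with the problem left
open in \cite{Huang1}. We first prove that the enhanced wormholes
survive any potential which is small enough near an imaginary segment
in field space. This part is a statement about the classical
equations and uses no conjecture. Two physical assumptions, stated
below, turn it into the cutoff inequality (\ref{cut}). From that
inequality we derive the bounds of \cite{Huang1,Huang2}, up to
numerical factors, and our main constraint on inflation,
eq.~(\ref{main}). We set $M_p=1$ except in some final formulas.

The Euclidean action for $n$ canonical scalar fields is
\begin{equation}
I=\int d^4x\sqrt g\left(-\frac12{\cal R}
+\frac12\partial_m\phi\cdot\partial^m\phi+V(\phi)\right)
\label{act}
\end{equation}
plus the Gibbons--Hawking--York term. The potential is real for real
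$\phi$. For complex fields the dot denotes the bilinear product and
$|\cdot|$ the Hermitian norm. With the metric
$b(\eta)(d\eta^2+d\Omega_3^2)$ the action becomes
\begin{equation}
I=2\pi^2\int d\eta\left(-\frac{3b'^2}{4b}-3b
+\frac b2\,\phi'\cdot\phi'+b^2V\right).
\label{red}
\end{equation}
The equations of motion and the constraint are
\begin{gather}
\phi'=P/b,\qquad P'=b^2\nabla V,\qquad b''=4b-2b^2V,\label{eom}\\
\frac14b'^2=b^2+\frac16P\cdot P-\frac13b^3V.\label{con}
\end{gather}

A general potential has no vacuum at the field value of interest, so
we work inside a sphere of finite radius $R$. Its shift charge is not
conserved, so we fix the charge at the neck. This is the usual half
wormhole which emits a baby universe \cite{GS,KLLS}. Choose a real
point $\phi_*$, a real unit vector $e$ and a margin $0<d\leq1/2$, and
put $\tau=\tau_c+d$. The boundary conditions are
\begin{equation}
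\begin{aligned}
&b=R^2,&&\phi=\phi_*+i\tau e&&\hbox{on the outer sphere},\\
&b'=0,&&2\pi^2P=iQe&&\hbox{at the neck}.
\end{aligned}
\label{bc}
\end{equation}
We write $Q=2\sqrt6\pi^2\sigma$ with $\sigma=a_0^2$, so that $a_0$ is
the radius of the neck when $V=0$. The action which is stationary
under (\ref{bc}), and the corresponding weight, are
\begin{equation}
S(Q)=I+iQ\,e\cdot\phi_{\rm neck},\qquad
W(Q)=\big|\exp\left(S(0)-S(Q)\right)\big|^2 .
\end{equation}
Here $S(0)$ is the action of the regular ball with the same outer
data. Thus $W$ compares a wormhole of charge $Q$, made of two complex
conjugate halves, with two disconnected balls.

Let $T$ be the open tube in ${\mathbb C}^n$ of points at distance
less than $2d$ from the segment
$\Sigma=\{\phi_*+iye:0\leq y\leq\tau\}$. Suppose that $V$ is
holomorphic on $T$, and that
\begin{equation}
U\equiv\sup_T|V|,\qquad u\equiv R^2U\leq\frac{d^2}{2},\qquad
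0\leq a_0\leq\frac R2 .
\label{small}
\end{equation}
In particular $u\leq1/8$. We now solve (\ref{eom})--(\ref{bc}) under
these conditions, with the full backreaction of the potential.

We use a coordinate $s$ which runs from $0$ at the neck to $1$ on the
outer sphere. Given a continuous curve $\phi(s)$ in $T$, define
\begin{equation}
\begin{gathered}
b_0^2=\sigma^2(1+\zeta),\qquad
\zeta=\frac\sigma3V(\phi(0))(1+\zeta)^{3/2},\\
D^2=R^4-b_0^2,\qquad b(s)^2=b_0^2+s^2D^2,\\
w(s)=\int_0^1t\,b(st)V(\phi(st))\,dt,\qquad
\nu=(1-w)^{-1/2},\qquad d\eta=\frac{\nu D}{2b}\,ds .
\end{gathered}
\label{def}
\end{equation}
All roots are principal. Since $|\sigma V/3|\leq u/12\leq1/96$, the
equation for $\zeta$ is a contraction of the disc
$|\zeta|\leq1/10$. Its root there is holomorphic in $V(\phi(0))$ and
obeys $|\zeta|\leq0.4\,\sigma U\leq u/10$. We also have $|b|\leq R^2$
and hence $|w|\leq u/2$. The scalar equations with their boundary
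conditions are
\begin{equation}
P(s)=i\sqrt6\,\sigma e+\frac12\int_0^s\nu Db\,\nabla V\,ds',\qquad
\phi(s)=\phi_*+i\tau e-\frac12\int_s^1\frac{\nu DP}{b^2}\,ds' .
\label{int}
\end{equation}
Any solution of (\ref{int}) also solves the gravitational equations.
Indeed (\ref{def}) gives $b'=2sD/\nu$, so that
\[
b'^2=4D^2\left(s^2-\int_0^ss'\,bV\,ds'\right).
\]
Differentiation gives $db'/ds=\nu D(2-bV)$, which is the last
equation in (\ref{eom}). The constraint (\ref{con}) is preserved by
(\ref{eom}), and it holds at $s=0$ by the choice of $\zeta$.

For $V=0$ the quantities $D$ and $b$ reduce to
$D_0=(R^4-\sigma^2)^{1/2}$ and $\rho=(\sigma^2+s^2D_0^2)^{1/2}$. The
solution is then
\begin{equation}
\phi^0(s)=\phi_*+ie\left(\tau-\sqrt{\frac32}
\int_s^1\frac{\sigma D_0}{\rho^2}\,ds'\right).
\label{free}
\end{equation}
For $\sigma>0$ the integral over the whole interval equals
$\arccos(\sigma/R^2)<\pi/2$. So $\phi^0$ stays on $\Sigma$, and
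${\rm Im}\,e\cdot\phi^0(0)\geq\tau-\tau_c=d$.

For general $V$ we put $\phi=\phi^0+\xi$, where $\xi$ is continuous
and $\|\xi\|<d$ in the supremum norm. Cauchy's estimate gives
$|\nabla V|\leq U/d$ along this curve, for any $n$. Let
$E=\nu D\rho^2/(D_0b^2)$. From $|b^2/\rho^2-1|\leq|\zeta|$ and
$|D^2/D_0^2-1|\leq|\zeta|/15$ we find
\begin{equation}
|E-1|\leq\left(1-\frac u2\right)^{-1/2}
\left(1-\frac u{150}\right)^{-1/2}
\left(1-\frac u{10}\right)^{-1}-1\leq0.4\,u .
\label{Eb}
\end{equation}
By convexity the last step need only be checked at $u=1/8$. It
follows that $|E|\leq1.05$, and in the same way
$|\nu Db|\leq1.05\,D_0\rho$. Since $\rho$ is increasing,
$\delta P=P-i\sqrt6\,\sigma e$ satisfies
\begin{equation}
|\delta P(s)|\leq\frac{1.05}{2}\,\frac Ud\,D_0\,s\,\rho(s).
\label{dP}
\end{equation}
Eq.~(\ref{int}) takes the form $\xi=F_\sigma(\xi)$ with
\begin{equation}
F_\sigma(\xi)(s)=-\frac12\int_s^1\frac{D_0}{\rho^2}
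\left[(E-1)\,i\sqrt6\,\sigma e+E\,\delta P\right]ds' .
\label{F}
\end{equation}
Using (\ref{Eb}), (\ref{dP}), $d\leq1/2$ and
$\int_0^1D_0^2\,s\,ds/\rho=R^2-\sigma$, we obtain
\begin{equation}
\|F_\sigma(\xi)\|\leq0.4\,\tau_cu+\frac{1.05^2}{4}\,\frac ud
\leq\frac{2u}{3d}\leq\frac d3 .
\label{Fb}
\end{equation}
The map $F_\sigma$ is holomorphic on the ball $\|\xi\|<d$. On the
smaller ball $\|\xi\|\leq d/3$, Cauchy's estimate therefore bounds
its derivative by $(d/3)/(2d/3)=1/2$. So it has a unique fixed point
$\xi_\sigma$, which is differentiable in $\sigma>0$ by the implicit
function theorem. The same estimates hold at $\sigma=0$, where
$b=sR^2$, $w=O(b)$ and $P=O(b^2)$. With $b=a^2$ the metric is then
$\nu^2da^2+a^2d\Omega_3^2$, where $\nu=1+O(a^2)$ and
$\phi=\phi(0)+O(a^2)$. This is the regular ball.

Next we need the action. Inserting (\ref{eom}) and (\ref{con}) turns
the integrand of (\ref{red}) into $-\frac32b''-b^2V$, and so
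\begin{equation}
I=-2\pi^2\left(\frac{3D}{\nu(1)}
+\frac12\int_0^1\nu DbV\,ds\right).
\label{os}
\end{equation}
We claim that $S(Q)\to S(0)$ as $Q\to0$. The contraction property
gives
$\|\xi_\sigma-\xi_0\|\leq2\|F_\sigma(\xi_0)-F_0(\xi_0)\|$. Both
$\zeta$ and $w$ are $O(U\rho)$, so the first term of (\ref{F}) is
$O(U\sigma\ln(R^2/\sigma))$ and tends to zero. The integrand of the
second term is uniformly bounded by (\ref{dP}), and it converges for
each $s'>0$ to its value at $\sigma=0$. Dominated convergence gives
$\xi_\sigma\to\xi_0$ uniformly. Applied once more to (\ref{os}), it
proves the claim.

Now vary $Q$ along this family of solutions. The variation of the
lapse $d\eta/ds$ multiplies the constraint, and only boundary terms
remain:
\[
\delta I=2\pi^2\left[-\frac{3b'}{2b}\,\delta b
+P\cdot\delta\phi\right]_{s=0}^{s=1}=-iQ\,e\cdot\delta\phi(0).
\]
Hence $dS/dQ=i\,e\cdot\phi(0)$, and
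\begin{equation}
\ln W(Q)=2\int_0^Q{\rm Im}\,e\cdot\phi_{\rm neck}\;dQ' .
\label{HJ}
\end{equation}
By (\ref{free}) and (\ref{Fb}) the integrand is at least $d-d/3$. We
have proved the following. {\em For any number of fields and any
holomorphic potential obeying (\ref{small}), the half wormhole
(\ref{bc}) exists, its fields stay within $d/3$ of $\Sigma$, and}
\begin{equation}
W(Q)\geq\exp\left(\frac43\,Qd\right).
\label{enh}
\end{equation}
For $V=0$ and $R\to\infty$, eq.~(\ref{HJ}) gives
$W=\exp(2Q(\tau-\tau_c))$, in agreement with \cite{MMM,DILY}. The
absolute phases of the four metric components add up to less than
$0.1$, so these complex metrics are allowable in the sense of
\cite{KS,Witten}.

To draw a conclusion about a theory with cutoff $\Lambda$, we make
two assumptions.
\begin{itemize}
\item[(A)] There is a fixed number $\kappa\geq2$ such that, if the
action (\ref{act}) is reliable on $T$, none of the wormholes above
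with $a_0\geq1/\Lambda$ and $R\geq\kappa a_0$ has $W>1$.
\item[(B)] Only the potential obstructs the continuation slightly
past $\tau_c$. That is, for some $0<d_0\leq1/2$ and all $d\leq d_0$,
the action (\ref{act}) is reliable at lengths above $1/\Lambda$ on
each tube where $V$ is holomorphic and $|V|\leq\Lambda^2M_p^2$.
\end{itemize}
For $V=0$, assumption (A) is the imaginary distance bound. For
$V\neq0$ it extends that bound to wormholes of finite size, and we do
not derive it. Assumption (B) says that the model is fully specified
by its potential, with no additional instanton terms which grow at
complex $\phi$.

Suppose that $U\leq d^2\Lambda^2/(2\kappa^2)$. Then (B) applies, and
$a_0=1/\Lambda$, $R=\kappa/\Lambda$ satisfy (\ref{small}).
Eq.~(\ref{enh}) contradicts (A). Therefore {\em (A) and (B) imply,
for every real $\phi_*$, every direction $e$ and every $d\leq d_0$,}
\begin{equation}
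\Lambda^2<\frac{2\kappa^2}{d^2}\,\sup_T|V| .
\label{cut}
\end{equation}
The supremum is taken to be infinite if $V$ is singular in $T$. If
one trusts only necks several times larger than $1/\Lambda$, the same
argument works with a larger $\kappa$.

Let us apply (\ref{cut}) to some examples, with a cutoff independent
of $\phi$. For $d=d_0$ the tube lies in $|\phi-\phi_*|<r$, where
$r=\tau_c+3d_0$. Taking $V=\lambda_k\phi^k$ and $\phi_*=0$ gives
\begin{equation}
\Lambda^2<C_k|\lambda_k|M_p^{k-2},\qquad
C_k=\frac{2\kappa^2r^k}{d_0^2}.
\label{mono}
\end{equation}
For $k=3,4,6$ these are the three cutoffs conjectured in
\cite{Huang1}, obtained here without power divergent $\beta$
functions. The constants are large and have not been optimized; for
$d_0=1/2$ we have $C_4\simeq1100\,\kappa^2$. The scaling, however, is
the one at which the wormholes disappear. For $\lambda_4>0$ our
solution has a real metric and imaginary $\phi$, since $F_\sigma$
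preserves imaginary $\xi$. For any solution of this type,
(\ref{con}) on the outer sphere requires $\lambda_4\tau^4R^2\leq3$.
So there is none with $R\geq\kappa/\Lambda$ once
$\Lambda^2<\kappa^2\tau^4\lambda_4/3$.

As a check, take the axion potential
$V=\Lambda^2f^2\exp(-S_{\rm inst})(1-\cos(\phi/f))$ with $f\leq d_0$,
and choose $d=f$. On the tube
$|1-\cos(\phi/f)|\leq2\exp(\tau_c/f+3)$, so (\ref{cut}) gives
\begin{equation}
S_{\rm inst}<\frac{\pi\sqrt6}{4}\,\frac{M_p}{f}+3+\ln(4\kappa^2).
\end{equation}
The leading term is the flat space axion bound of \cite{MMM,DILY},
including its coefficient. Thus the scalar and the axion weak gravity
bounds are two cases of (\ref{cut}).

We turn to inflation with one field and a general potential. Let the
inflaton sweep an interval $J$ of length $\Delta\phi$ while a
spatially flat universe accelerates. From now on $H$ denotes the
initial Hubble rate, which is also the largest one. Acceleration
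means $V>\dot\phi^2$, so the Friedmann equation gives
\begin{equation}
0<V\leq3H^2\qquad\hbox{on }J.
\label{real}
\end{equation}
No other property of the dynamics will be used. Fix any
$y_0>\tau_c$, for example $y_0=2$, and suppose that $V$ is
holomorphic on the rectangle
\[
\Omega=\{z:\ {\rm Re}\,z\in J,\ |{\rm Im}\,z|\leq y_0\}.
\]
Let $p\geq1$ be such that $V(z)=v$ has at most $p$ solutions in
$\Omega$ for every $|v|>3H^2$. We call $p$ the valence. For a
polynomial one can take $p$ to be the degree.

Eq.~(\ref{cut}) says that $|V|$ exceeds $K=d^2\Lambda^2/(2\kappa^2)$
somewhere in the tube above each point of $J$, whereas it is small on
$J$ itself. We compare these two facts by the classical length--area
method \cite{Hayman}. Choose $d\leq d_0$ and $h>2d$ with
$\tau+h\leq y_0$, and suppose that
\begin{equation}
L\equiv\ln\frac{K}{3H^2}=\ln\frac{d^2\Lambda^2}{6\kappa^2H^2}>0 .
\end{equation}
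Set $\mu=|V_z/V|$ where $3H^2<|V|<K$, and $\mu=0$ elsewhere; here
$V_z=dV/dz$. Let $\Omega_+$ be the upper half of $\Omega$. The
Jacobian of $z\mapsto V(z)$ is $|V_z|^2$, and $\mu(\bar z)=\mu(z)$.
Therefore
\begin{equation}
\int_{\Omega_+}\mu^2\,d^2z\leq\frac p2
\int_{3H^2<|v|<K}\frac{d^2v}{|v|^2}=\pi pL .
\label{area}
\end{equation}

For a lower bound, take a subinterval of $J$ with center $x$ and
length $2h$. For $2d<t<h$ consider the rectangle
\[
|{\rm Re}\,z-x|\leq t,\qquad0\leq{\rm Im}\,z\leq\tau+t .
\]
Together with its mirror image it contains the tube above $x$, so it
contains a point where $|V|>K$. By the maximum principle its boundary
contains such a point too. By (\ref{real}) this point is not on the
base, and hence lies on the arch formed by the other three sides.
Along the arch $|V|$ rises from at most $3H^2$ to more than $K$ and
falls back again, so $\int\mu\,|dz|\geq2L$. The length of the arch is
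$2\tau+4t\leq2(\tau+2h)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\int_{\rm arch}\mu^2\,|dz|\geq\frac{2L^2}{\tau+2h}.
\end{equation}
The arches for different $t$ are disjoint, and the area element is
$|dz|\,dt$. Thus the part of $\Omega_+$ above the subinterval
contributes at least $2(h-2d)L^2/(\tau+2h)$ to (\ref{area}). The
interval $J$ contains more than $\Delta\phi/(2h)-1$ such subintervals
with disjoint interiors. We conclude that {\em if (\ref{cut}) holds
on $J$, then}
\begin{equation}
\Delta\phi<2h+\frac{\pi p\,(\tau_c+d+2h)}{(1-2d/h)\,L}.
\label{exact}
\end{equation}
When $\ell=\ln(\Lambda/H)$ is large we may choose $h=\ell^{-2}$ and
$d=\ell^{-3}$. Then $L=2\ell-O(\ln\ell)$, and (\ref{exact}) becomes
\begin{equation}
\Delta\phi\leq\frac{\pi^2\sqrt6}{8}\,\frac{p\,M_p}{\ln(\Lambda/H)}
\left[1+O\!\left(\frac{\ln\ell}{\ell}\right)\right].
\label{main}
\end{equation}
The error is uniform in the potential. The leading coefficient, about
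$3.02$, does not depend on $\kappa$, $d_0$ or $y_0$. At fixed valence
the allowed range shrinks to zero as $H/\Lambda\to0$, in contrast
with the bound from the distance conjecture. A trajectory of
Planckian length needs a potential which takes the same complex value
at least of order $\ln(\Lambda/H)$ times.

Neither the factor $p$ nor the coefficient in (\ref{main}) can be
improved on the basis of (\ref{cut}). To see this, fix any
$\Delta\phi$, let $J=[0,\Delta\phi]$, and take
\begin{equation}
V=V_0\left(1-\gamma\phi+f^3\cos\frac\phi f\right),\qquad
V_0=\frac{2\Lambda^2}{f^3\sinh(\tau_c/f)} .
\label{ex}
\end{equation}
Here $\gamma>0$ is fixed and so small that the linear potential has
an inflating solution which crosses $J$. As $f\to0$, the function
$V/V_0$ and its first two derivatives converge uniformly to those of
$1-\gamma\phi$. So (\ref{ex}) also has such a solution, with
$H^2/V_0$ tending to a positive constant, and
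$\ell=\tau_c/(2f)+O(\ln(1/f))$. For $x\in J$ and small $f$ we have
$|V(x+i\tau_c)|\geq2\Lambda^2-V_0\geq\Lambda^2$, so (\ref{cut}) holds
for every $d$.

To count the valence we use the following theorem \cite{PS}. A
function $\sum_jq_j(z)\exp(i\omega_jz)$, with distinct real
$\omega_j$ and nonzero polynomials $q_j$, has at most
\[
\frac{(\omega_{\max}-\omega_{\min})\,\Delta}{2\pi}
+\sum_j(1+\deg q_j)-1
\]
zeros in a vertical strip of width $\Delta$. Applied to $V-v$, it
gives $p\leq\Delta\phi/(\pi f)+3$. With this value of $p$ the right
hand side of (\ref{main}) tends to $\Delta\phi$ as $f\to0$, so the
bound is saturated. In particular, (\ref{cut}) alone does not imply
$\Delta\phi\lesssim M_p$ for all analytic potentials.

For a polynomial of degree $k$ the range falls much faster. We use
Bernstein's inequality \cite{Lorentz}: if such a polynomial is
bounded by $M$ on $[-1,1]$, then it is bounded by
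$M\exp(k\,{\rm arcsinh}\,y)$ inside the ellipse with foci $\pm1$ and
semi-minor axis $y$. This ellipse contains the disc of radius $y$.
After rescaling, (\ref{real}) gives
$|V|\leq3H^2\exp(k\,{\rm arcsinh}(2r/\Delta\phi))$ on the tube above
the midpoint of $J$. Let $L_0$ be the value of $L$ at $d=d_0$. If
$L_0>0$, eq.~(\ref{cut}) yields
\begin{equation}
\Delta\phi<\frac{2r}{\sinh(L_0/k)} .
\label{poly}
\end{equation}
For $H\ll\Lambda$ this reads
$\Delta\phi\lesssim(H/\Lambda)^{2/k}M_p$, however the coefficients
are tuned. It covers polynomial hilltop and inflection point models.
It also covers the linear potential, which satisfies the conjecture
of \cite{GI} identically. The Starobinsky potential
$V=V_0(1-\exp(-\sqrt{2/3}\,\phi))^2$ is restricted directly by
(\ref{cut}). For $\phi_*\geq1$ we have $U\leq4V_0$, and so
$\Lambda^2<8\kappa^2V_0/d_0^2$. Its cutoff can exceed the Hubble rate
on the plateau only by a fixed factor.

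We next consider many inflatons. If $\nabla V$ is parallel to $e$
along a straight line with direction $e$, this remains true on the
complexified line by analyticity. The wormholes of the one-field
theory on that line then solve the full equations, and we impose (A)
and (B) on this truncation. In assisted inflation \cite{LMS} with
$V=\lambda_4\sum_i\phi_i^4$, the diagonal is such a line. Its
canonical field $\Phi=\sqrt n\,\phi_i$ has the potential
$\lambda_4\Phi^4/n$, and (\ref{mono}) gives
\begin{equation}
\Lambda^2<C_4\,\frac{\lambda_4M_p^2}{n}.
\end{equation}
This is the bound conjectured in \cite{Huang2}. With $H\leq\Lambda$
it implies $\Phi^4<3C_4$. The slow-roll number of e-folds
$N\simeq\Phi^2/8$ is then below $\sqrt{3C_4}/8$ for every $n$, and
the growth $N\sim\sqrt n$ allowed in \cite{Huang1} is removed.

Our wormhole argument does not bound the range of a curved
trajectory. For that case we return to the conditions of
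\cite{Huang1}, namely $\Lambda^2\leq\lambda_4M_p^2$, $m\leq\Lambda$
and $H\leq\Lambda$, and read them in a form which does not depend on
the origin or the basis of field space. Assumptions (A) and (B) are
not used. Let $V$ be any $C^4$ function on a convex region containing
the trajectory, with
\begin{equation}
\frac1{24}\left|(e\cdot\nabla)^4V\right|\geq\frac{\Lambda^2}{M_p^2}
\label{quart}
\end{equation}
at each point of the region and for each unit vector $e$. On the
trajectory, let the eigenvalues of the Hessian of $V$ be at most
$\Lambda^2$ in absolute value. Suppose that $H\leq\Lambda$, and that
inflation lasts at least one e-fold with the first Hubble flow
parameter at most $\epsilon\leq1$.

Under these conditions $|\dot\phi|\leq c\equiv\sqrt{2\epsilon}\,H$,
and each instant of inflation lies in an inflating interval of
duration $1/\Lambda$. By the scalar equation of motion, the mean of
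$\nabla V$ over that interval has norm at most
$2\Lambda c+3Hc\leq5\Lambda c$. Since
$|d\nabla V/dt|\leq\Lambda^2c$, the gradient differs from its mean by
at most $\Lambda c/2$. Hence $|\nabla V|\leq11\Lambda c/2$ on the
trajectory. Take any two of its points, $\phi_1$ and
$\phi_1+\Delta\,e$, and put $G(x)=e\cdot\nabla V(\phi_1+xe)$. The
trapezoidal rule for the integral of $dG/dx$ gives
\[
G(\Delta)-G(0)=\frac\Delta2\left(G_x(0)+G_x(\Delta)\right)
-\frac{\Delta^3}{12}\,G_{xxx}(x_0)
\]
for some $x_0$ between $0$ and $\Delta$. Inserting (\ref{quart}) and
the bounds at the two ends, we find
$2\Delta^3-\Delta\leq11c/\Lambda$. By convexity the left hand side is
at least $2(\Delta-1/\sqrt2)$. So {\em the diameter of the trajectory
obeys}
\begin{equation}
\Delta\leq\left(\frac1{\sqrt2}
+8\sqrt\epsilon\,\frac H\Lambda\right)M_p
\label{diam}
\end{equation}
{\em for any number of fields.} The cubic inequality also gives
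$\Delta<2.1M_p$ in all cases. The constant $1/\sqrt2$ is approached
by the two-field potential
$V_0+\lambda_4(|\phi|^2-v^2)^2$ with an arbitrarily small linear
tilt, $\lambda_4=\Lambda^2$, $0<V_0<3\Lambda^2$ and $8v^2$ just below
$1$. The inflaton then rolls slowly from near the top of the circular
valley to its bottom, and these points are a distance $2v$ apart.

In summary, the wormholes of the imaginary distance bound remain
enhanced in the presence of any potential which is small near the
imaginary segment. A potential which removes them at all sizes above
$1/\Lambda$ must obey (\ref{cut}). This gives a necessary condition
in answer to the first question of \cite{DILY}, and a common origin
for the cutoffs conjectured in \cite{Huang1,Huang2}. Its consequence
for real field excursions is (\ref{main}), which applies to
potentials of arbitrary shape and has the optimal coefficient.

The estimate (\ref{enh}), and the steps from (\ref{cut}) to
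(\ref{main}) and from (\ref{quart}) to (\ref{diam}), are proved
above. Assumptions (A) and (B) are not. Whether these wormholes
contribute to the path integral is under debate \cite{HKMW}, and (A)
presupposes that they do. Assumption (B) cannot hold together with
(A) for exact moduli, where $V=0$ and other nonperturbative terms are
expected to intervene \cite{MMM}. Given (A), a model of inflation
which violates (\ref{exact}) or (\ref{poly}) must contain such terms
as well. They may be very small for real $\phi$, so the model is
shown to be incomplete rather than impossible. It would be
interesting to find out when they leave a trace in the primordial
spectrum.

\newpage

\end{document}
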